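# Near-optimal Nash equilibrium seeking over time-varying digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Nguyen and Nedić proved geometric convergence of distributed gradient play over time-varying row-stochastic networks, provided the stepsizes are matched to weights that depend on the future of the network. We remove this hypothesis by changing only the local update. The resulting single-loop method converges for every strongly monotone Lipschitz game on every uniformly jointly strongly connected network. Its time constant is of order $\gamma\log\gamma$ in the condition number $\gamma$. The best previous order was $\gamma^2$, even on static undirected graphs. The rate is optimal among span algorithms up to one logarithm, jointly in $\gamma$, the number of players and the network's hitting time. For time-invariant linear gradient play, the factor $\log\gamma$ is necessary.

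## 1. The problem and previous results

There are $m\ge2$ players. Player $i$ has a nonempty closed convex action set $X_i\subseteq\mathbb R^{n_i}$ and a cost $J_i$ on $\mathbb R^n$, where $n=\sum_i n_i$. Write $X=\prod_iX_i$, $F_i=\nabla_iJ_i$ and $F=(F_1,\dots,F_m)$. We assume:

**(G)** Each $F_i$ is $L$-Lipschitz and $F$ is $\mu$-strongly monotone on $\mathbb R^n$.

This follows from Assumptions 3–4 of [1], with the same $L$ and $\mu$. Put $\gamma=L/\mu\ge1$. The Nash equilibrium $x^*$ is the unique solution of $0\in F(x)+\mathcal N_X(x)$, where $\mathcal N_X$ is the normal cone [18, Theorem 2.3.3].

Player $i$ holds an estimate $z_i=(z_{ij})_j\in\mathbb R^n$ of the action profile. Communication uses row-stochastic matrices $W_k$. In round $k\ge1$, player $i$ forms $v_i^k$, chooses an action $x_i^k$, and updates its estimate:
$$
v_i^k=\sum_l[W_{k-1}]_{il}\,z_l^{k-1},\qquad z_{ii}^k=x_i^k,\qquad z_{ij}^k=v_{ij}^k\quad(j\ne i).\tag{1}
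$$
Algorithm 1 of [1] chooses
$$
x_i^k=\Pi_{X_i}\big[v_{ii}^k-\alpha_i^kF_i(v_i^k)\big].\tag{2}
$$

Theorem 1 of [1] gives geometric convergence if a certain $2\times2$ matrix has largest eigenvalue below one. This condition forces the products $[\pi_k]_i\alpha_i^k$ to be within relative error $1/\gamma$ of their mean over $i$. Here $\pi_k^\top=\pi_{k+1}^\top W_k$ is the absolute probability sequence, which depends on the future matrices $W_k,W_{k+1},\dots$. Even when the condition holds, the certified contraction factor is at least $1-\gamma^{-2}$.

The best other results we know are as follows.

- Bianchi and Grammatico prove geometric convergence on time-varying doubly stochastic or balanced networks [2]. They also treat static digraphs, using the Perron vector [3].
- Nguyen et al. [4] treat static digraphs, with diagonal dominance in place of monotonicity.
- Tatarenko and Nedić [5] obtain the best known dependence on $\gamma$, namely $\exp(-\Omega(k/\gamma^2))$, on static undirected networks. For merely monotone games they obtain a gap of order $k^{-1/2+\epsilon}$.
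- In continuous time, the leader-following scheme of Ye and Hu [6] has been extended to switching networks [7].

## 2. New results

### The network parameter

Let $P_j=I-\mathbf e_j\mathbf e_j^\top$ and $\Phi_j(k,t)=(W_{k-1}P_j)\cdots(W_tP_j)$, with $\Phi_j(t,t)=I$. Write $\|\cdot\|_\infty$ for the maximal absolute row sum. Our only network assumption is:

**(W)** There is an integer $\tau\ge1$ such that $\|\Phi_j(t+\tau,t)\|_\infty\le\frac12$ for all $j$ and $t$.

Equivalently, from any starting node, the random walk with transitions $W_{t+\tau-1},\dots,W_t$ visits $j$ at one of the steps $1,\dots,\tau$ with probability at least $\frac12$.

*Jointly connected networks.* Suppose the diagonals are positive, all positive entries are at least $w$, and the union of the graphs over each block $\{sB,\dots,sB+B-1\}$ is strongly connected. Assumptions 1–2 of [1] are the case $B=1$.

Any $mB$ consecutive rounds contain $m-1$ complete blocks. Each block enlarges the set of nodes reached from $j$ until all are reached. So all entries of $W_{t+mB-1}\cdots W_t$ are at least $w^{mB}$, and $\|\Phi_j(t+mB,t)\|_\infty\le1-w^{mB}$. Hence (W) holds with $\tau=mB\lceil w^{-mB}\rceil$. Like the general bound in [1], this worst-case value is exponential in $m$.

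*Doubly stochastic networks.* Suppose every $W_k$ is doubly stochastic with second singular value at most $\sigma<1$. A vector with a zero coordinate has at least a fraction $1/m$ of its squared norm orthogonal to $\mathbf 1$. Thus $\|W_kP_j\|_2^2\le1-(1-\sigma^2)/m$. Since $\|\cdot\|_\infty\le\sqrt m\|\cdot\|_2$, (W) holds with $\tau=\lceil m\log(4m)/(1-\sigma^2)\rceil$.

### The algorithm

Set
$$
Q=\sqrt m\,\tau\gamma,\qquad R=\lceil\log_4(8Q)\rceil,\qquad\theta_r=4^{-r},\qquad\bar\theta=\sum_{r=0}^R\theta_r,\qquad c=30\mu Q.
$$
Player $i$ privately stores $R+1$ moving averages $y_{i,0},\dots,y_{i,R}$ of its own action. *Multiscale gradient play* (MGP) consists of (1) and
$$
x_i^k=\Pi_{X_i}\Big[\frac1{\bar\theta}\Big(\sum_{r=0}^R\theta_ry_{i,r}^{k-1}-\frac1cF_i(v_i^k)\Big)\Big],\qquad
y_{i,r}^k=(1-\theta_r)y_{i,r}^{k-1}+\theta_rx_i^k.\tag{3}
$$
As in [1], a round uses one averaging of an $n$-vector, one gradient and one projection. The parameters are constant and depend only on $m,\mu,L,\tau$. The initial state is arbitrary. With $y_r=(y_{i,r})_i$, put
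$$
E=\max\Big\{\Big(\sum_i\|z_i^0-x^*\|^2\Big)^{1/2},\ \max_r\|y_r^0-x^*\|\Big\}.
$$

**Theorem 1.** Under (G) and (W), MGP satisfies, for all $i$ and all $k\ge1$,
$$
\max\{\|x^k-x^*\|,\ \|z_i^k-x^*\|\}\le450\,QE\,\exp\Big(-\frac{k}{120\,Q(R+1)}\Big).
$$

The theorem holds along every sequence of weights satisfying (W), so the weights may be chosen adversarially.

For monotone games define $\operatorname{gap}(x)=\max_{y\in X}\langle F(x),x-y\rangle$. By monotonicity, this dominates the gap $\max_{y\in X}\langle F(y),x-y\rangle$ used in [5].

**Corollary 2.** Assume (W). Let each $F_i$ be $L$-Lipschitz, let $F$ be monotone on $\mathbb R^n$, and let $X$ be compact with diameter $\Delta>0$. As $\varepsilon\to0$, MGP applied to a regularized game has a last iterate with $\operatorname{gap}(x^k)\le\varepsilon$ after
$$O\big(\sqrt m\,\tau L\Delta^2\,\varepsilon^{-1}\log^2(1/\varepsilon)\big)$$
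rounds.

The guarantee in [5] needs at least order $\varepsilon^{-2}$ rounds.

### Lower bounds

Take $X_i=\mathbb R^d$. In a *span algorithm*, each player has a memory subspace of $\mathbb R^d$, initially $\{0\}$. In each round the player first adds the previous-round memories of its in-neighbours. It may then add $F_i(v)$, any finite number of times, for profiles $v$ whose blocks all lie in its current memory. Its action must lie in its memory. Message sizes are unrestricted.

**Theorem 3.** Let $m\ge4$, $B\ge1$ and $\gamma\ge2$. There is a network, jointly connected over blocks of length $B$ and satisfying (W) with $\tau=2mB$, with the following property. For every $k$ there is a quadratic game satisfying (G), with $x^*\neq0$, on which every span algorithm has
$$\|x^k-x^*\|\ge\tfrac13e^{-75k/Q}\|x^*\|.$$

Condition (W) forces $\tau\ge m/2$, because a walk visits at most $\tau$ nodes in $\tau$ steps. So Theorem 3 covers all possible values of $\tau$ up to constants. The exponent in Theorem 1 is therefore worst-case optimal up to a factor $O(\log Q)$.

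A *linear rule* for unconstrained games combines (1) with
$$
x_i^k=\sum_{t=1}^Ma_tx_i^{k-t}+\sum_{t=0}^Ma'_tv_{ii}^{k-t}-\sum_{t=0}^Mb_tF_i(v_i^{k-t}),\qquad\sum_t a_t+\sum_t a'_t=1.\tag{4}
$$
The length $M$ and the real coefficients may depend on $\mu$, $L$ and the network. This class contains (2) with a common constant stepsize, heavy-ball play and optimistic gradient play. It also contains MGP, after eliminating the $y_r$.

**Theorem 4.** There is a fixed symmetric four-player network, with $\tau=4$, such that the following holds for all sufficiently large $\gamma$. Every linear rule has a trajectory, in some quadratic game satisfying (G), with
$$\|x^k-x^*\|\ge\exp\Big(-\frac{400\,k}{\gamma\log\gamma}\Big)\|x^0-x^*\|>0\qquad\text{for all }k\ge0.$$

Thus $\gamma\log\gamma$ is the exact order for linear rules. With full information, operator extrapolation achieves order $\gamma$ [17].

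Finally, the stepsize hypothesis of [1] cannot simply be replaced by smallness.

**Proposition 5.** There is a two-player game satisfying (G) such that, for every common stepsize sequence $\alpha_1^k=\alpha_2^k\ge0$, the estimates of (1)–(2) fail to converge to $x^*$ on some network satisfying Assumptions 1–2 of [1] with $w=0.1$.

### Ideas and credit

In (3), as in [6], a player never replaces its action by its neighbours' estimate of it. The network then acts as a time-varying delay. We bound its effect by the increments of $x$, as is standard in delay analysis [10].

At frequency $\omega$ this perturbation is proportional to $|\omega|$, whereas a plain gradient step supplies damping proportional to $\omega^2$. The new ingredient is the bank of averages, which supplies damping proportional to $|\omega|$ on all relevant scales. We pass to nonlinear constrained games with a symmetric, exponentially weighted multiplier of Zames–Falb type [8, 9].

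Such multipliers were recently used for minimization with one fixed delay [11]. Delayed bilinear games are studied in [12]. The preprint [13], whose text was not available to us, concerns delayed monotone variational inequalities. Theorem 3 adapts the chain constructions of [14, 15]. Theorem 4 is in the spirit of the complex-analytic rate bounds of [16].

## 3. Proof of Theorem 1

Put $\delta=1/(60Q(R+1))$ and $q=(1-\delta)^{-1/2}$. Since $R\ge2$ and $Q\ge\tau$,
$$
\frac1{32Q}<\theta_R\le\frac1{8Q},\qquad\delta\le\frac1{180Q}\le\frac{\theta_R}2,\qquad q-1\le\frac1{179Q},\qquad q^\tau\le1.01.\tag{5}
$$

### 3.1 Operators

Let $\mathcal H$ be the real Hilbert space of sequences $u:\mathbb Z\to\mathbb R^n$ with inner product $\langle u,u'\rangle_q=\sum_kq^{2k}\langle u^k,u'^k\rangle$. The shift $(Su)^k=u^{k-1}$ has adjoint $S^*=q^2S^{-1}$. Hence $D_t=I-S^t$ satisfies
$$D_t^*D_t=D_t+D_t^*+(q^{2t}-1)I.\tag{6}$$

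For $t\ge1$ define $h_t=c\sum_r\theta_r^2(1-\theta_r)^{t-1}$, with $0^0=1$. Let $h=\sum_th_t=c\bar\theta$. Because $(1-\theta_r)q^2<1$, summing geometric series gives
$$
\sum_th_t(1-\zeta^t)=c\sum_r\frac{\theta_r(1-\zeta)}{1-(1-\theta_r)\zeta}\qquad(|\zeta|\le q^2).\tag{7}
$$
Taking $\zeta=q^2$ and using (5),
$$
\eta:=\frac12\sum_th_t(q^{2t}-1)=\frac c2\sum_r\frac{\theta_r\delta}{\theta_r-\delta}\le c(R+1)\delta=\frac\mu2.
$$
The series $H=\sum_th_tD_t$ and $N=\frac12\sum_th_tD_t^*D_t$ converge in operator norm. By (6),
$$
K:=\tfrac12(H+H^*)+\mu I=N+(\mu-\eta)I\succeq\tfrac\mu2I.\tag{8}
$$
Finally, let $A(u)=F(x^*+u)-\mu u+\mathcal N_X(x^*+u)$. This operator on $\mathbb R^n$ is monotone, and $0\in A(0)$.

### 3.2 Three lemmas

**Lemma 6.** Let $f\in\mathcal H$ vanish for $k\le0$. There is a unique sequence $u$, vanishing for $k\le0$, such that
$$
f^k+\sum_{t\ge1}h_tu^{k-t}\in(h+\mu)u^k+A(u^k)\qquad(k\ge1).\tag{9}
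$$
The term $u^k$ depends only on $f^1,\dots,f^k$. Moreover, $u\in\mathcal H$ and $\|Ku\|_q\le\|f\|_q$.

*Proof.* Given the earlier terms, (9) is a continuous strongly monotone variational inequality for $u^k$ on $X-x^*$. This gives existence, uniqueness and causality.

Pairing (9) with $u^k$ and using $0\in A(0)$ gives
$$(h+\mu)\|u^k\|\le\|f^k\|+\sum_th_t\|u^{k-t}\|.$$
Let $U_T=(\sum_{k\le T}q^{2k}\|u^k\|^2)^{1/2}$. Minkowski's inequality and $q^t\le(1+q^{2t})/2$ give
$$(h+\mu)U_T\le\|f\|_q+(h+\eta)U_T.$$
Since $\eta<\mu$, we conclude that $u\in\mathcal H$.

Now $a=f-(H+\mu I)u$ lies in $\mathcal H$, and $a^k\in A(u^k)$ for every $k\in\mathbb Z$. Termwise monotonicity gives $\langle a,u\rangle_q\ge0$ and $\langle D_ta,D_tu\rangle_q\ge0$ for every $t$. By (8), $\langle a,Ku\rangle_q\ge0$.

Write $H+\mu I=K+Z$, where $Z=\frac12(H-H^*)$. The operators $K$ and $Z$ commute, since both are series in $S$ and $S^{-1}$. So $KZ$ is skew-adjoint, and $\langle Zu,Ku\rangle_q=0$. Therefore
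$$\|Ku\|_q^2=\langle f-a,Ku\rangle_q\le\|f\|_q\|Ku\|_q.\qquad\square$$

**Lemma 7.** Every $u\in\mathcal H$ satisfies $6\mu Q\,\|D_1u\|_q\le\|Ku\|_q$.

*Proof.* The transform $u\mapsto\sum_kq^ku^ke^{\mathrm ik\omega}$ is an isometry into $L^2(d\omega/2\pi)$. It turns $S$ into multiplication by $qe^{\mathrm i\omega}$, and $N$ into multiplication by
$$\hat N(\omega)=\tfrac12\sum_th_t|1-q^te^{\mathrm it\omega}|^2\ge\sum_th_t(1-\cos t\omega).$$
Put $s=|1-e^{\mathrm i\omega}|\in[0,2]$. Taking real parts in (7) at $\zeta=e^{\mathrm i\omega}$,
$$
\hat N(\omega)\ge c\sum_r\frac{\theta_r(1-\theta_r/2)s^2}{\theta_r^2+(1-\theta_r)s^2}\ge\frac{cs}2\sum_r\frac{\theta_rs}{\theta_r^2+s^2}.
$$
If $s\ge\theta_R/2$, then $s/\theta_r\in[\frac12,2]$ for some $r$. That term of the last sum is at least $\frac25$, so $\hat N\ge cs/5=6\mu Qs$. If $s<\theta_R/2$, then $6\mu Qs\le3\mu/8$ by (5). Also $6\mu Q(q-1)\le\mu/8$. In all cases,
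$$6\mu Q\,|1-qe^{\mathrm i\omega}|\le6\mu Q(s+q-1)\le\hat N(\omega)+\tfrac\mu2\le\hat N(\omega)+\mu-\eta.$$
The right side is the multiplier of $K$, so Parseval's identity finishes the proof. $\square$

For a trajectory of MGP, put $u^k=x^k-x^*$ for $k\ge1$ and $u^k=0$ for $k\le0$. Let $d_k=\max_i\|v_i^k-x^k\|$.

**Lemma 8.** For every $T\ge1$,
$$
\Big(\sum_{k=1}^Tq^{2k}d_k^2\Big)^{1/2}\le3\tau\Big[E+\Big(\sum_{k=1}^Tq^{2k}\|u^k-u^{k-1}\|^2\Big)^{1/2}\Big].
$$

*Proof.* Fix $j$, and let $\xi^k$ be the column of vectors $(v_{ij}^k-x_j^k)_i$. By (1), $(z_{ij}^k-x_j^k)_i=P_j\xi^k$ for $k\ge1$. Row-stochasticity gives
$$
\xi^1=W_0(z_{ij}^0-x_j^*)_i-\mathbf 1(u_j^1-u_j^0),\qquad\xi^{k+1}=W_kP_j\xi^k-\mathbf 1(u_j^{k+1}-u_j^k).
$$
By (W), $\|\Phi_j(k,t)\|_\infty\le\beta_{k-t}$, where $\beta_s=2^{-\lfloor s/\tau\rfloor}$. Unrolling the recursion,
$$\|v_{ij}^k-x_j^k\|\le\beta_{k-1}\max_l\|z_{lj}^0-x_j^*\|+\sum_{t=1}^k\beta_{k-t}\|u_j^t-u_j^{t-1}\|.$$
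Minkowski's inequality in $j$ yields
$$d_k\le\beta_{k-1}E+\sum_{t=1}^k\beta_{k-t}\|u^t-u^{t-1}\|.$$
By (5), $\sum_{s\ge0}\beta_sq^{s+1}\le\tau q^\tau/(1-q^\tau/2)\le3\tau$. Multiply the bound on $d_k$ by $q^k$ and apply Young's convolution inequality. $\square$

### 3.3 Conclusion

Unrolling the averages in (3) gives
$$y_r^{k-1}-x^*=(1-\theta_r)^{k-1}(y_r^0-x^*)+\sum_{t\ge1}\theta_r(1-\theta_r)^{t-1}u^{k-t}.$$
The optimality condition of the projection in (3) is
$$c\sum_r\theta_r(y_r^{k-1}-x^*)-hu^k-(F_i(v_i^k))_i\in\mathcal N_X(x^k).$$
So $u$ satisfies (9) with $f=g+e$, where, for $k\ge1$,
$$g^k=c\sum_r\theta_r(1-\theta_r)^{k-1}(y_r^0-x^*),\qquad e^k=\big(F_i(x^k)-F_i(v_i^k)\big)_i.$$
Set both sequences to zero for $k\le0$. By (G), $\|e^k\|\le\sqrt m\,Ld_k$. Also
$$\sum_{k\ge1}q^{2k}(1-\theta_r)^{2(k-1)}\le\sum_{k\ge1}q^{2k}(1-\theta_r)^{k-1}=\frac1{\theta_r-\delta}\le\frac2{\theta_r},$$
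so $\|g\|_q\le cE\sum_r\sqrt{2\theta_r}\le85\mu QE$.

We do not yet know that $e\in\mathcal H$, so we truncate. Fix $T$, and let $\bar e$ equal $e$ up to time $T$ and vanish afterwards. Let $\bar u$ be the solution from Lemma 6 for $f=g+\bar e$. By causality, $\bar u^k=u^k$ for $k\le T$.

Apply Lemmas 6, 8 and 7 in that order, using $\sqrt m\,L\tau=\mu Q$:
$$
\|K\bar u\|_q\le85\mu QE+3\mu Q\big(E+\|D_1\bar u\|_q\big)\le88\mu QE+\tfrac12\|K\bar u\|_q.
$$
Thus $\|K\bar u\|_q\le176\mu QE$. By (8),
$$q^T\|x^T-x^*\|\le\|\bar u\|_q\le352\,QE.$$
Lemma 7 gives $\|D_1\bar u\|_q\le30E$, and then Lemma 8 gives $q^Td_T\le93\tau E\le93QE$. Since $\|z_i^T-x^T\|\le d_T$ and $q^{-T}\le e^{-\delta T/2}$, Theorem 1 follows. $\square$

### 3.4 Proof of Corollary 2

Fix $a\in X$ and let $\mu=\varepsilon/\Delta^2\le L$. Player $i$ replaces $F_i(x)$ by $F_i(x)+\mu(x_i-a_i)$. The new game satisfies (G) with constants $\mu$ and $2L$. For all $y\in X$, its equilibrium $x^\mu$ satisfies
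$$\langle F(x^\mu),x^\mu-y\rangle\le\mu\langle x^\mu-a,y-x^\mu\rangle\le\mu\|y-a\|^2/4\le\varepsilon/4.$$
The function $\operatorname{gap}$ is Lipschitz on $X$ with constant $\max_X\|F\|+\sqrt m\,L\Delta$. The quantity $E$ is bounded uniformly in $\varepsilon$ because $x^\mu\in X$. Apply Theorem 1 with $Q=2\sqrt m\,\tau L\Delta^2/\varepsilon$. $\square$

## 4. Proof of Theorem 3

**Network.** If $B$ divides $k$, let row $i$ of $W_k$ put weight $\frac12$ on each of $i$ and $i-1\pmod m$. Otherwise let $W_k=I$. In $2mB$ rounds the walk makes $\mathrm{Bin}(2m,\frac12)$ moves. With probability at least $\frac12$ it makes at least $m$ moves and so visits every node. Thus (W) holds with $\tau=2mB$.

**Game.** Put $p=\lfloor m/4\rfloor\ge m/7$ and $\lambda=\sqrt p\,L/4$. Define two groups of players,
$$I_o=\{1,\dots,p\},\qquad I_e=\{2p+1,\dots,3p\},$$
and let $\bar x_o,\bar x_e$ be their mean actions. On $\mathbb R^d$ let $(Cu)_s=u_{s+1}-u_{s-1}$, with $u_0=u_{d+1}=0$. Let $\Pi_o,\Pi_e$ project onto the odd and even coordinates. Set
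$$
F_i(x)=\mu x_i+\begin{cases}\lambda(\Pi_oC\bar x_e-\mathbf e_1),&i\in I_o,\\ \lambda\Pi_eC\bar x_o,&i\in I_e,\\0,&\text{otherwise.}\end{cases}
$$
Each $F_i$ is the partial gradient of a quadratic cost. Its Lipschitz constant is at most $\mu+2\lambda/\sqrt p\le L$. Since $(\Pi_oC)^\top=-\Pi_eC$, the map $F$ is $\mu$-strongly monotone.

Let $u$ solve $(\mu I+\lambda C)u=\lambda\mathbf e_1$. The equilibrium action is $\Pi_ou$ on $I_o$, $\Pi_eu$ on $I_e$, and zero elsewhere.

Let $\rho\in(0,1)$ solve $\rho^{-1}-\rho=\mu/\lambda$. The vector $(\rho^s)_{s=1}^d$ satisfies the equation for $u$ up to a residual of norm $\lambda\rho^{d+1}$. Hence its distance from $u$ is at most $\lambda\rho^{d+1}/\mu$. Also, since $\sinh t\ge t$ for $t\ge0$,
$$\log(1/\rho)\le\frac{\mu}{2\lambda}=\frac2{\sqrt p\,\gamma}\le1.$$

**Propagation.** Let $U_s=\operatorname{span}(\mathbf e_1,\dots,\mathbf e_s)$, and let $I_s$ be the group with the parity of $s$. If all blocks of $v$ lie in $U_{s-1}$, then $F_i(v)\in U_s$ for all $i$, and $F_i(v)\in U_{s-1}$ unless $i\in I_s$.

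Let $k_s$ be the first round in which some memory leaves $U_{s-1}$. The first vector outside $U_s$ is produced by a player in $I_{s+1}$ who already holds a vector outside $U_{s-1}$. That requires a chain of transmissions from $I_s$ to this player after round $k_s$. The chain has at least $p+1$ edges, so $k_{s+1}\ge k_s+pB$.

After $k$ rounds, all memories therefore lie in $U_s$ with $s=1+\lfloor k/(pB)\rfloor$. Hence
$$\frac{\|x^k-x^*\|^2}{\|x^*\|^2}\ge\frac{\sum_{t>s}u_t^2}{\|u\|^2}\longrightarrow\rho^{2s}\qquad(d\to\infty).$$
Since $Q=2m^{3/2}B\gamma$,
$$\rho^s\ge\exp\Big(-1-\frac{2k}{p^{3/2}B\gamma}\Big)\ge e^{-1}e^{-75k/Q}.$$
As $e^{-1}>\frac13$, a sufficiently large $d$ gives the claim. $\square$

**Remark.** Suppose the players abandon (1), count rounds, and relay labelled copies of actions. They can then broadcast a profile in $(m-1)B$ rounds and simulate the centralized method of [17]. That method needs $O(\sqrt m\,\gamma\log(1/\varepsilon))$ iterations, since $F$ is $\sqrt m\,L$-Lipschitz. With Theorem 3, this routine reduction shows that the unrestricted span complexity is $\Theta(m^{3/2}B\gamma\log(1/\varepsilon))$ as $\varepsilon\to0$. Theorem 1 uses neither relaying nor round counters, and Theorem 4 shows that linear rules must pay a logarithm.

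## 5. Proof of Theorem 4

Rescaling $F$ and the $b_t$, we may assume $L=7$ and $\mu=7/\gamma\le1$.

**Network and games.** Split the players into the pairs $\{1,2\}$ and $\{3,4\}$. Let $W_{ij}=\frac13$ if $i,j$ lie in the same pair, including $i=j$, and $W_{ij}=\frac16$ otherwise. Since $(5/6)^4<\frac12$, (W) holds with $\tau=4$.

Let $n_i=2$ and $\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Let $T_1,T_2$ be the permutation matrices of $(12)(34)$ and $(13)(24)$. Call $(\xi,\beta)\in\mathbb C\times\{\pm1\}$ *admissible* if $\operatorname{Re}\xi\ge0$ and $|\xi|\le4$. For such a pair put
$$F(x)=\big[(\mu+\operatorname{Re}\xi)I+(\operatorname{Im}\xi-\beta)\,T_1\otimes\Omega+\beta\,T_2\otimes\Omega\big]x.$$
The last two terms are skew-symmetric and have zero diagonal blocks. So this is a $\mu$-strongly monotone quadratic game with $x^*=0$. Each $F_i$ has Lipschitz constant at most $\mu+|\xi|+\sqrt2\le7$.

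**Exponential trajectories.** For $|\zeta|\le\frac65$ define the holomorphic functions
$$G(\zeta)=\frac{\zeta(2-\zeta)}{\zeta^2-6\zeta+6},\qquad\tilde G(\zeta)=\frac{\zeta}{\zeta^2-6\zeta+6},\qquad\varphi(\zeta)=\frac{\zeta-1}{2-\zeta}.$$
They satisfy $|\varphi|\le1$, $\tilde G=(1+\varphi)G$, and
$$G=\zeta\Big(\frac{1+G}3+\frac{\tilde G}3\Big),\qquad\tilde G=\zeta\Big(\frac{1+G}6+\frac{2\tilde G}3\Big).\tag{10}$$

Let $\mathbf u=(1,\mathrm i)^\top$, so that $\Omega\mathbf u=\mathrm i\mathbf u$. For $\zeta\neq0$ put $x_i^k=\zeta^{-k}\mathbf u$. Put $v_{ij}^k=G(\zeta)\zeta^{-k}\mathbf u$ within a pair and $v_{ij}^k=\tilde G(\zeta)\zeta^{-k}\mathbf u$ across pairs. By (10), these sequences satisfy (1). Moreover,
$$F_i(v_i^k)=G(\zeta)\big(\mu+\xi+\mathrm i\beta\varphi(\zeta)\big)\zeta^{-k}\mathbf u.$$
Define
$$P(\zeta)=1-\sum_t a_t\zeta^t-G(\zeta)\sum_t a'_t\zeta^t,\qquad V(\zeta)=G(\zeta)\sum_t b_t\zeta^t.$$
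Then $P(0)=1$, $V(0)=0$ and $P(1)=0$. The sequences satisfy (4) exactly when
$$P(\zeta)+\big(\mu+\xi+\mathrm i\beta\varphi(\zeta)\big)V(\zeta)=0.\tag{11}$$
In that case their real parts form a real trajectory with $\|x^k\|=2|\zeta|^{-k}$.

Put $\epsilon=400/(\gamma\log\gamma)$, which is at most $\frac15$ for large $\gamma$, and put $r=1+\epsilon$. It suffices to find a solution of (11) with $|\zeta|\le r$ and $(\xi,\beta)$ admissible. Suppose there is none.

**An omitted disc.** Fix $|\zeta|\le r$ and let
$$\psi(\zeta)=|\operatorname{Im}\varphi(\zeta)|=\frac{|\operatorname{Im}\zeta|}{|2-\zeta|^2}\le1.$$
Choose $\beta=\pm1$ with $\operatorname{Re}(\mathrm i\beta\varphi)=-\psi$. For every complex $\nu$ with $|\nu|\le1+\psi$, the number $\xi=1+\nu-\mathrm i\beta\varphi$ satisfies $\operatorname{Re}\xi\ge0$ and $|\xi|\le4$. Hence $P+(1+\mu+\nu)V\ne0$ at $\zeta$ for all such $\nu$.

It follows that $\Psi=V/(P+(1+\mu)V)$ is holomorphic near the closed disc $|\zeta|\le r$, and that
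$$|\Psi(\zeta)|<\frac1{1+\psi(\zeta)},\qquad\Psi(1)=\frac1{1+\mu}.$$

**The Poisson inequality.** Since $\log|\Psi|$ is subharmonic,
$$\mu\ge\log(1+\mu)\ge\frac1{2\pi}\int_{-\pi}^{\pi}\frac{r^2-1}{|re^{\mathrm i\omega}-1|^2}\log\big(1+\psi(re^{\mathrm i\omega})\big)\,d\omega.$$
The integrand is nonnegative. For $|\omega|\le1$, the kernel is at least $\epsilon/(\epsilon^2+\omega^2)$. In the same range, $|2-re^{\mathrm i\omega}|^2\le4$ and $|\sin\omega|\ge|\omega|/2$, so $\log(1+\psi)\ge\psi/2\ge|\omega|/16$. Therefore
$$\frac7\gamma=\mu\ge\frac{\epsilon}{32\pi}\log(1+\epsilon^{-2})\ge\frac{\epsilon\log(1/\epsilon)}{16\pi}.$$
Thus $\gamma\epsilon\log(1/\epsilon)\le112\pi<352$. But the left side tends to $400$ as $\gamma\to\infty$. This is a contradiction beyond an absolute threshold for $\gamma$. $\square$

## 6. Proof of Proposition 5

Take $X_1=X_2=\mathbb R$ and $F(x)=(0.1I+\Omega)x$, with $\Omega$ as in Section 5. Then $x^*=0$. Start from $z_1^0=z_2^0\neq0$. Use $W_k=\mathbf 1\pi_k^\top$, where $\pi_k\in\{(0.1,0.9),(0.9,0.1)\}$. Both players hold the same $v^k$, and (1)–(2) become
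$$v^{k+1}=v^k-\alpha^k\operatorname{diag}(\pi_k)(0.1I+\Omega)v^k.$$

Let $\ell(v)=v_1+v_2/2$, and define the norm $\|v\|_\star=\max_{0\le s\le3}\ell(\Omega^sv)$. Given $v^k$, choose a maximizing $s$ and put $u=\Omega^sv^k$. The inequality $\ell(u)\ge|\ell(\Omega u)|$ gives $-u_1/3\le u_2\le3u_1$, and hence $u_1\ge0$.

Conjugation by $\Omega$ swaps the entries of a diagonal matrix. So we can choose $\pi_k$ with $\Omega^s\operatorname{diag}(\pi_k)\Omega^{-s}=\operatorname{diag}(0.1,0.9)$. Then
$$\|v^{k+1}\|_\star\ge\ell(\Omega^sv^{k+1})=\ell(u)+\alpha^k(0.44u_1-0.145u_2)\ge\|v^k\|_\star.$$
Thus $v^k\not\to0$. Since $v^{k+1}$ is a convex combination of $z_1^k$ and $z_2^k$, the estimates do not converge to $x^*$. $\square$
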